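# Using peers to show that session subtyping constraints are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type inference with subtyping rests on solving systems of inequalities between types. Decision procedures are known for several special orders on type constructors, but the case of an arbitrary finite order has remained open. We show that it is undecidable over finite types, already for eight covariant constructors taken from Gay and Hole's session types. Typability with session subtyping and delegation is therefore undecidable, both for finite types and for recursive types with closed messages. With unrestricted recursion, satisfiability and typability have no multiply recursive algorithm. Entailment is undecidable in all these settings. The proofs interpret a type by the set of its subtypes, whose complements are its peers in the sense of Bernardi and Hennessy, and extract from that set a language on which subtyping can perform the operations of a queue.

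## 1 Introduction

This paper shows that no algorithm solves subtype inequalities over finite types when the type constructors may form an arbitrary finite poset. The counterexample is a small fragment of the standard subtyping for session types [GH05].

**Subtyping constraints:** A constraint system is a finite set of inequalities s ≤ t between type expressions with variables. *Satisfiability* asks whether the system has a solution, and is the core of type inference. *Entailment* asks whether all solutions satisfy one further inequality, and is needed to simplify inferred types.

Satisfiability is decidable when comparable types have the same shape [Fre02], when the constructors form a lattice [TS96], and when a poset of constants is combined with function types and with least and greatest types [NPS05]. Fages and Coquery record the absence of results for the general case [FC01, §4]. Addressing a problem of Smolka [Smo89], they later gave a procedure for *quasi-lattices*, the posets in which bounded sets have joins and meets [CF03]. That procedure assumes that the minimal and maximal constructors are constants.

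Entailment was a long-standing open problem even for one constructor with least and greatest types [HR98, NP03]. Sato has recently announced that this case is decidable [Sat26].

**Session types:** A session type describes the use of one endpoint of a channel. The type &{l: S, l′: S′} offers two labels, the type ⊕{l: S, l′: S′} selects one of them, and ?[T].S receives a delegated endpoint of type T. Label sets are non-empty, and there is no least or greatest type. None of the procedures above applies to this order.

**Example 1.1 [A forced label].** Consider the constraints

> x ≤ &{go: y, stop: end},  x ≤ &{go: y′, stop: ?[end].end}.

The labels of x form a non-empty subset of {go, stop}. The label stop is impossible, because end and ?[end].end have no common subtype. Hence x has the label go, although x has no lower bound. Two upper bounds have forced a type to grow. ∎

**Peers:** Bernardi and Hennessy [BH16] showed that a higher-order session type can be understood as the set of peers that comply with it. Subtyping is inclusion of these sets, and the completeness of this model rests on constructing a complementary peer for every type.

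Our way of storing data in a type S can be phrased in these terms, since the peers of S are the complements of its subtypes. We fix a format for peers, in which each peer determines a set of words, and let ⟦S⟧ be the set of words that *all* peers of S in that format must contain. By iterating Example 1.1 we obtain constraints that express

> ⟦S⟧·a ⊆ ⟦T⟧  and  a⁻¹⟦S⟧ ⊆ ⟦T⟧.

The first inclusion appends a letter on the right, and the second removes one on the left. Together they describe a queue. For completeness we construct an explicit peer for every language.

**Results:** Call a type *stratified* if it has no infinite nesting of messages. Recursive types whose message types are all closed are stratified, while μX.![X].end is not.

**Theorem 1.2.** *For the subtyping of Gay and Hole:*

1. *Satisfiability is Σ⁰₁-complete over finite types, and over stratified recursive types.*
2. *Entailment is undecidable over finite, stratified recursive, recursive, and arbitrary infinite types.*
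3. *Satisfiability over recursive types, or over arbitrary infinite types, has no algorithm with multiply recursive running time.*

*All three statements hold for a fixed quasi-lattice of eight covariant constructors. Statements (1) and (3) also hold for the typability of processes.*

Part (1) settles the general satisfiability problem over finite types. Part (3) is only a lower bound: we do not determine whether satisfiability with unrestricted recursion is decidable.

**Paper structure:** Section 2 fixes types, peers and constraints. Section 3 defines the language of a type, and Section 4 uses it to model inclusions between languages. Section 5 proves the results on constraints, and Section 6 transfers them to processes. Section 7 discusses related work. One routine simulation is verified in the appendix.

## 2 Session types

Types are the finite or infinite trees generated by

> S, T ::= end | ?[T].S | ![T].S | &{l: S_l}_{l∈I} | ⊕{l: S_l}_{l∈I},

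where I is a finite non-empty set of labels. In ?[T].S and ![T].S we call T the *message*. A type is *regular* if it has finitely many distinct subtrees, that is, if it is denoted by a recursive type expression. It is *stratified* if none of its branches enters a message infinitely often. We consider four classes,

> Fin ⊆ Str ⊆ Reg ⊆ All,

consisting of the finite types, the regular stratified types, the regular types, and all types.

**Definition 2.1 [Subtyping].** The relation ≤ is the largest one such that S ≤ T implies one of the following:

1. S = T = end.
2. S = ?[U].S′ and T = ?[V].T′, with U ≤ V and S′ ≤ T′.
3. S = ![U].S′ and T = ![V].T′, with V ≤ U and S′ ≤ T′.
4. S = &{l: S_l}_{l∈I} and T = &{l: T_l}_{l∈J}, with I ⊆ J and S_l ≤ T_l for l ∈ I.
5. S = ⊕{l: S_l}_{l∈I} and T = ⊕{l: T_l}_{l∈J}, with J ⊆ I and S_l ≤ T_l for l ∈ J.

Any relation with this property is called a *simulation*. Subtyping is a preorder, and it is decidable on regular types [GH05].

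The *complement* S^⊥ is obtained by exchanging ? with ! and & with ⊕ everywhere outside messages. It is the counterpart on trees of the peer-dual of [BH16].

*Compliance* is the largest symmetric relation ⋈ such that R ⋈ S implies one of the following, up to exchanging R and S:

- both types are end;
- R = ![U].R′ and S = ?[V].S′, with U ≤ V and R′ ⋈ S′;
- R = ⊕{l: R_l}_{l∈I} and S = &{l: S_l}_{l∈J}, with I ⊆ J and R_l ⋈ S_l for l ∈ I.

If R ⋈ S then R is a *peer* of S. On trees, the model of Bernardi and Hennessy takes the following form.

**Proposition 2.2.** *The following are equivalent: S ≤ T; S^⊥ ⋈ T; T^⊥ ≤ S^⊥; every peer of S is a peer of T.*

*Proof.* The clauses for S^⊥ ⋈ T are exactly the clauses for S ≤ T. Symmetry of ⋈ gives the third condition. The peers of S are thus the complements of its subtypes, and the last condition follows because ≤ is a preorder. ∎

It is convenient to name a peer R^⊥ of S by the subtype R ≤ S, and we do so from now on.

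**Definition 2.3 [Constraints].** A *term* is a finite type expression that may contain variables. A *system* Γ is a finite set of inequalities between terms. A *solution* of Γ in a class 𝒯 is a map θ from variables to 𝒯 that makes all the inequalities true. The system *entails* s ≤ t over 𝒯 if every solution in 𝒯 satisfies s ≤ t.

Our systems, and the solutions that we construct for them, use only the signature 𝒮 consisting of

> end,  ?,  &_I and ⊕_I for ∅ ≠ I ⊆ {go, stop}.

These eight constructors are covariant. The only strict comparisons are

> &_{go}, &_{stop} < &_{go,stop}  and  ⊕_{go,stop} < ⊕_{go}, ⊕_{stop},

so 𝒮 is a quasi-lattice.

Let F(z) be a non-variable term over 𝒮 whose only variable is z. Then F is monotone, and there is a unique type μF with μF = F(μF). This type is regular.

**Lemma 2.4.** *If S ≤ F(S) then S ≤ μF. If F(S) ≤ S then μF ≤ S.*

*Proof.* For the first claim, consider the pairs (U, t(μF)) where t is a subterm of F and U ≤ t(S). If t = z we may replace t by F, since U ≤ S ≤ F(S). So t can be assumed to start with a constructor, and inverting U ≤ t(S) shows that these pairs form a simulation. The second claim is symmetric. ∎

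## 3 Peers and languages

Fix a finite, linearly ordered alphabet Σ. A *prefix language* is a non-empty prefix-closed subset of Σ\*. We write a⁻¹L for {w : aw ∈ L}.

### 3.1 Gates and roles

The *tuple* ⟨S₁, …, S_k⟩ is the type ?[S₁]. … ?[S_k].end. A type comparable with a tuple is a tuple of the same length, and tuples are compared componentwise. We use tuples of length one and tuples indexed by Σ.

A *gate* is a branch or choice node of one of four kinds:

| Gate | Name | Branches |
|---|---|---|
| G | go | {go: ·} |
| O | optional | {go: ·, stop: end} |
| B | blocking | {go: ·, stop: ⟨end⟩} |
| H | halting | {stop: end} |

A *round* γ₁γ₂γ₃γ₄·S consists of four gates, each nested in the go branch of the previous one, with ⟨S⟩ in the go branch of the last. Gates in positions 1 and 3 use &, and gates in positions 2 and 4 use ⊕. A round may also end with H in any position, and then it has no continuation. For example,

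> GBGO·S = &{go: ⊕{go: &{go: ⊕{go: ⟨S⟩, stop: end}}, stop: ⟨end⟩}},
>
> OH = &{go: ⊕{stop: end}, stop: end}.

Besides equality, we use the following comparisons of gates:

> odd positions: G ≤ O, G ≤ B, H ≤ O;  even positions: O ≤ G, B ≤ G, O ≤ H.  (†)

By Definition 2.1, two rounds are related if their gates compare position by position, either up to the first H, or through all four positions with related continuations.

For b ∈ Σ, let S/b be the subtree of S reached by entering the b-component, following go four times, and entering the message. It is undefined if this path does not exist. Extend the notation to words, and put

> W(S) = {w ∈ Σ\* : S/w is defined}.

This is a prefix language. The paths involved are covariant, so

> S ≤ T and w ∈ W(S) ∩ W(T) imply S/w ≤ T/w.  (‡)

Every letter enters a message. Hence, by König's lemma, W(S) is finite when S is stratified.

**Definition 3.1 [Roles].** The roles are 1, 2, 3, and 4_a for a ∈ Σ. The *template* F_r(z) of role r is the Σ-indexed tuple with the following components.

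| Role | b-component of F_r(z) |
|---|---|
| 1 | OBGO·z |
| 2 | OOBG·z |
| 3 | GOOB·z |
| 4_a | BGOO·z if b = a, and OGOO·z otherwise |

The *own gate* of role i is the gate in position i, and that of 4_a is in position 4. Let Ω_r = μF_r. A type S *plays* role 1 or 3 if S ≤ Ω_r. It plays role 2 or 4_a if Ω_r ≤ S.

A player can stop only at its own gate, and each role blocks the own gate of the next.

**Lemma 3.2.** *Let S play r. Then S is a Σ-indexed tuple, and S/b plays r whenever it is defined. In the b-component of S, each gate that is reached satisfies the following.*

1. *The own gate has a non-empty subset of {go, stop} as its labels, and stop leads to end.*
2. *Where the template has G, the only label is go.*
3. *At the two remaining positions both go and stop are present, and stop leads to the same type as in the template.*

*In particular, b ∈ W(S) if and only if the own gate has the label go.*

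*Proof.* The own gate and the gate G have the same parity as the role. For an odd role they use &, and S ≤ Ω_r. For an even role they use ⊕, and Ω_r ≤ S. In both cases the labels of S are among those of the template. At the other two positions the inclusion is reversed. Finally, each of end and ⟨end⟩ is comparable only with itself, and S/b plays r by (‡). ∎

**Lemma 3.3 [Relay].** *Let S₁, S₂, S₃, S₄ play 1, 2, 3, 4_a respectively.*

1. *If S₁ ≤ S₂ then W(S₁) ⊆ W(S₂).*
2. *If S₃ ≤ S₂ then W(S₂) ⊆ W(S₃).*
3. *If S₃ ≤ S₄ then W(S₃) ⊆ W(S₄).*
4. *If S₁ ≤ S₄ then (W(S₁) ∩ W(S₄))·a ⊆ W(S₁).*

*Proof.* Consider part i, for i ≤ 3. By (‡) and induction on words, it suffices to show that every letter b ∈ W(S_i) belongs to W(S_{i+1}).

In their b-components both types have go at the first i gates, so their gates in position i+1 are related. At that position the labels of S_{i+1} are among those of S_i. Indeed, for i = 1, 3 the gate uses ⊕ and S_{i+1} is the supertype, while for i = 2 it uses & and S_{i+1} is the subtype.

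The label stop leads to ⟨end⟩ in S_i, and would lead to end in S_{i+1}. These types are incomparable, so S_{i+1} lacks stop. Its label set is non-empty, so it has go, and b ∈ W(S_{i+1}).

For part 4, let w ∈ W(S₁) ∩ W(S₄). Apply the same argument to the first gates of the a-components of S₁/w ≤ S₄/w. ∎

**Example 3.4.** Roles 2 and 3 cannot be bypassed. Suppose that we had W(S₁) ⊆ W(S₄) together with a direct comparison S₁ ≤ S₄. Part 4 would give W(S₁)·a ⊆ W(S₁), so S₁ would be infinite. The zigzag S₁ ≤ S₂ ≥ S₃ ≤ S₄ passes the words of S₁ to S₄ without comparing these two types. ∎

### 3.2 The language of a type

**Definition 3.5 [Probes].** A *probe* of S is a type R ≤ S that plays role 1. Equivalently, R^⊥ is a common peer of S and Ω₁. The *language* of S is

> ⟦S⟧ = ⋂ {W(R) : R is a probe of S},

where the empty intersection is Σ\*.

Probes range over All, whatever class S belongs to. Clearly ⟦S⟧ is a prefix language.

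**Lemma 3.6.**

1. *If T ≤ S then ⟦S⟧ ⊆ ⟦T⟧.*
2. *Let R be a probe of S, and let S₂, S₃, S₄ play 2, 3, 4_a, with R ≤ S₂ ≥ S₃ ≤ S₄. If T ≤ S and T ≤ S₄, then ⟦S⟧·a ⊆ ⟦T⟧.*
3. *If S has a probe, and GBGO·T is a subtype of the a-component of S, then a⁻¹⟦S⟧ ⊆ ⟦T⟧.*
4. *If S has a probe, and H is a subtype of the a-component of S, then a ∉ ⟦S⟧.*

*Proof.* (1) Every probe of T is a probe of S.

(2) By Lemma 3.3(1–3), ⟦S⟧ ⊆ W(R) ⊆ W(S₄). Let R′ be a probe of T. It is also a probe of S, so ⟦S⟧ ⊆ W(R′). Since R′ ≤ S₄, Lemma 3.3(4) gives ⟦S⟧·a ⊆ W(R′).

(3) Let R′ be a probe of T. Take a probe of S and replace its a-component by GBGO·R′. The result R is below S by transitivity, and below Ω₁ by (†). If aw ∈ ⟦S⟧ then aw ∈ W(R), and so w ∈ W(R′).

(4) Replace the a-component of a probe of S by H. The result is a probe R of S with a ∉ W(R). ∎

For entailment we also need to deduce an inequality from an inclusion of languages.

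**Lemma 3.7.** *Let R play 1 and let N play 4_a. If W(N)·a ⊆ ⟦R⟧ then R ≤ N.*

*Proof.* Let w ∈ W(R) ∩ W(N). We claim that the first gate in the a-component of R/w lacks stop. Otherwise, replacing this one gate by H would give a probe R′ of R with wa ∉ W(R′), contrary to the hypothesis.

Now compare the b-components of R/w and N/w, using Lemma 3.2.

- At gate 1, the labels of R are among go and stop, and N has both. If R has stop then b ≠ a by the claim, so stop leads to end on both sides.
- At gate 2, N has only go, which R has.
- At gate 3, R has only go, which N has.
- At gate 4, the labels of N are among go and stop, and R has both. If N has stop, it leads to end on both sides.

If both types pass all four gates, they reach ⟨R/wb⟩ and ⟨N/wb⟩. The pairs of subtrees of R and N at equal positions therefore form a simulation. ∎

### 3.3 Canonical peers

We now construct, for each prefix language L, a player K_r(L) of each role and a type C(L) that stores L.

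**Definition 3.8.** The types K_r(L) and C(L) are the Σ-indexed tuples defined corecursively by the following table. Here γ is B if b = a, and O otherwise.

| Type | b-component if b ∈ L | b-component if b ∉ L |
|---|---|---|
| K₁(L) | GBGO·K₁(b⁻¹L) | H |
| K₂(L) | OGBG·K₂(b⁻¹L) | OH |
| K₃(L) | GOGB·K₃(b⁻¹L) | GOH |
| K_{4a}(L) | γGOG·K_{4a}(b⁻¹L) | γGOH |
| C(L) | GGGO·C(b⁻¹L) | OGGH |

These types are finite when L is finite, and regular when L is regular. Moreover W(K_r(L)) = L.

**Lemma 3.9.** *Let L and L′ be prefix languages.*

1. *K₁(L) ≤ K₂(L) ≥ K₃(L) ≤ K_{4a}(L), and K₁(L) ≤ C(L).*
2. *If L ⊆ L′ then C(L′) ≤ C(L).*
3. *If L·a ⊆ L′ then C(L′) ≤ K_{4a}(L).*

*Proof.* In each part we show that the claimed pairs, taken over all languages, generate a simulation.

(1) By (†), the rounds for b ∈ L satisfy

> GBGO ≤ OGBG ≥ GOGB ≤ γGOG  and  GBGO ≤ GGGO,

and their continuations are the same pairs for b⁻¹L. For b ∉ L we have

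> H ≤ OH ≥ GOH ≤ γGOH  and  H ≤ OGGH.

(2) If b ∈ L, the gates coincide and b⁻¹L ⊆ b⁻¹L′. If b ∈ L′∖L, then GGGO ≤ OGGH. If b ∉ L′, the components are equal.

(3) Prefix closure gives L ⊆ L′. If b ∈ L, then GGGO ≤ γGOG and (b⁻¹L)·a ⊆ b⁻¹L′. If b ∈ L′∖L, then GGGO ≤ γGOH. If b ∉ L′, then b ≠ a because a ∈ L·a, and OGGH ≤ OGOH. ∎

The types Ω_r are infinite, so they cannot be used directly in a system that should have finite solutions. Instead, with z a fresh variable, we define

> play_r(x) = {x ≤ z, z ≤ F_r(z)} for r = 1, 3,
>
> play_r(x) = {F_r(z) ≤ z, z ≤ x} for r = 2, 4_a.

**Lemma 3.10.** *In every solution of play_r(x), the value of x plays r. Conversely, x ↦ K_r(L) extends to a solution in which z is regular, and in which z is finite if L is finite.*

*Proof.* The first claim follows from Lemma 2.4. We prove the second for odd r; for even r, reverse every inequality.

The rounds of K_r(L) differ from the template only at the own gate, where G or H replaces O. By (†) and coinduction, K_r(L) ≤ Ω_r, so z ↦ Ω_r gives a solution. For the same reason,

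> K_r(L) ≤ F_r(S) whenever K_r(b⁻¹L) ≤ S for all letters b ∈ L.

Put Z₀ = K_r({ε}) and Z_{j+1} = F_r(Z_j). The displayed property gives Z₀ ≤ Z₁, and so Z_j ≤ F_r(Z_j) by monotonicity. By induction on j it also gives K_r(L) ≤ Z_j whenever all words of L have length at most j. For finite L we take z ↦ Z_j with j large enough. ∎

## 4 Modelling language inclusions

**Definition 4.1 [Inclusion systems].** An *inclusion system* Φ is a finite set of conditions of the forms

> X ⊆ Y,  X·a ⊆ Y,  a⁻¹X ⊆ Y,  a ∉ X.

A *solution* assigns a prefix language L_X to each variable X so that all the conditions hold. It is *finite*, or *regular*, if every L_X is.

We translate Φ into a constraint system Con(Φ). For each variable X we take type variables c_X and p_X, with the constraints play₁(p_X) and p_X ≤ c_X. Each condition then contributes the constraints below, in which x₂, x₃, x₄ are fresh.

| Condition | Constraints |
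|---|---|
| X ⊆ Y | c_Y ≤ c_X |
| X·a ⊆ Y | play₂(x₂), play₃(x₃), play_{4a}(x₄), p_X ≤ x₂, x₃ ≤ x₂, x₃ ≤ x₄, c_Y ≤ x₄, c_Y ≤ c_X |
| a⁻¹X ⊆ Y | ⟨t_b⟩_{b∈Σ} ≤ c_X, where t_a = GBGO·c_Y and the other t_b are fresh variables |
| a ∉ X | ⟨t_b⟩_{b∈Σ} ≤ c_X, where t_a = H and the other t_b are fresh variables |

The translation takes polynomial time and uses only the signature 𝒮.

**Theorem 4.2.**

1. *If θ solves Con(Φ) in All, then X ↦ ⟦θ(c_X)⟧ solves Φ. If the values of θ are stratified, this solution is finite.*
2. *If L solves Φ, then Con(Φ) has a solution θ over 𝒮 with θ(c_X) = C(L_X) and θ(p_X) = K₁(L_X). It can be chosen finite if L is finite, and regular if L is regular.*

*Proof.* (1) By Lemma 3.10 all variables play their roles, and θ(p_X) is a probe of θ(c_X). The four kinds of condition follow from the four parts of Lemma 3.6. If θ(p_X) is stratified then W(θ(p_X)) is finite, and it contains ⟦θ(c_X)⟧.

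(2) Lemma 3.9(1) gives p_X ≤ c_X, and Lemma 3.10 will handle every constraint play_r. We consider the conditions in turn.

- For X ⊆ Y, apply Lemma 3.9(2).
- For X·a ⊆ Y, assign K₂(L_X), K₃(L_X), K_{4a}(L_X) to x₂, x₃, x₄. Prefix closure gives L_X ⊆ L_Y, so Lemma 3.9 yields all five inequalities.
- For a⁻¹X ⊆ Y, assign to each fresh t_b the b-component of C(L_X). If a ∈ L_X, we need GBGO·C(L_Y) ≤ GGGO·C(a⁻¹L_X), which follows from (†) and Lemma 3.9(2). If a ∉ L_X, we need GBGO·C(L_Y) ≤ OGGH, which follows from (†).
- For a ∉ X, assign the fresh t_b in the same way and use H ≤ OGGH.

All the types chosen are finite, or regular, when L is. ∎

We turn to entailment. Fix variables X and Y of Φ and a letter a. Let E(z) be the tuple whose a-component is BGOO·z and whose other components are OGOH. With z and n fresh, put

> Γ = Con(Φ) ∪ {E(z) ≤ z, z ≤ n, c_X ≤ n}.

**Theorem 4.3.**

1. *If every solution of Φ satisfies L_X ∩ a\* ⊆ L_Y, then Γ entails p_Y ≤ n over All.*
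2. *If some finite solution of Φ violates that inclusion, then some finite solution of Γ over 𝒮 violates p_Y ≤ n.*

*Proof.* (1) Let θ solve Γ, and put N = θ(n). By Lemma 2.4, μE ≤ N. By (†), F_{4a}(μE) ≤ E(μE) = μE, so Lemma 2.4 also gives Ω_{4a} ≤ μE. Thus N plays 4_a.

For b ≠ a, the inequality μE ≤ N leaves stop as the only label of the fourth gate in the b-component of N. Also μE ≤ N/a whenever N/a is defined. By induction, W(N) ⊆ a\*.

Let R be a probe of θ(c_X). Then R ≤ N. By Lemma 3.3(4) and induction on j, a^j ∈ W(N) implies a^{j+1} ∈ W(R). Therefore

> W(N)·a ⊆ ⟦θ(c_X)⟧ ∩ a\* ⊆ ⟦θ(c_Y)⟧ ⊆ ⟦θ(p_Y)⟧.

The second inclusion uses Theorem 4.2(1) and the hypothesis, and the third uses Lemma 3.6(1). Lemma 3.7 now gives θ(p_Y) ≤ N.

(2) Let L be such a solution, and let θ be the finite solution of Con(Φ) given by Theorem 4.2(2). Since ε ∈ L_Y, the shortest word of a\* in L_X∖L_Y has the form a^{j+1}. Write A_i = {ε, a, …, a^i}, and extend θ by

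> θ(n) = K_{4a}(A_j),  θ(z) = E^j(K_{4a}(A₀)).

By (†), E(S) ≤ K_{4a}(A₀) for every S. Monotonicity then gives E(θ(z)) ≤ θ(z). Again by (†), S ≤ K_{4a}(A_i) implies E(S) ≤ K_{4a}(A_{i+1}), and so θ(z) ≤ θ(n). As A_j·a ⊆ L_X, Lemma 3.9(3) gives θ(c_X) ≤ θ(n). Hence θ solves Γ.

Finally, a^j ∈ L_Y ∩ A_j while a^{j+1} ∉ L_Y. By Lemma 3.3(4), K₁(L_Y) is not a subtype of θ(n). ∎

## 5 Channel machines

A *channel machine* M has finitely many states, and transitions labelled !a, ?a or τ. A *configuration* (q, w) consists of a state and a word. A *perfect step* follows a transition: !a appends a to the word, ?a removes an initial a, and τ leaves the word unchanged. A *lossy run* may also delete letters at any time.

We write p –d/e→ q for ?d followed by !e, through a fresh *intermediate* state.

The inclusion system Φ(M) has a variable X_q for each state q, whose value we write L_q. A transition from p to q labelled !a, ?a or τ contributes, respectively,

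> X_p·a ⊆ X_q,  a⁻¹X_p ⊆ X_q,  X_p ⊆ X_q.

A solution is thus a set of configurations closed under perfect steps. Because it consists of prefix languages, it is also closed under truncation and contains (q, ε) for *every* state q. Both reductions below have to tolerate these extra configurations.

### 5.1 Undecidability

Halting of two-counter machines started on zero counters is Σ⁰₁-complete [Min67]. We simulate such a machine while conserving the length of the channel, so that a truncation can never be made up for. This way of exposing losses comes from the theory of lossy counter machines [May03].

**Lemma 5.1.** *Let Σ₀ = {a, 1, 2, 3} and Σ = Σ₀ ∪ {#}. From a two-counter machine A one can compute a channel machine M over Σ, with states* in *and* out*, such that:*

1. *If A does not halt, every solution of Φ(M) satisfies L_in ∩ a\* ⊆ L_out.*
2. *If A halts, then for some k ≥ 2 the system Φ(M) has a finite solution with L_in = Σ₀^{≤k} and L_out = Σ₀^{<k}.*

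*Proof.* Give A a third counter, incremented before each original instruction. If A does not halt, the sum of its counters is now unbounded. A word w# with w ∈ Σ₀\* represents the valuation in which counter i is the number of occurrences of i in w. The letter a stands for free space.

We describe each non-halting instruction s by a quadruple (e, f, s′, s″). It means: replace the first e by f and go to s′, or go to s″ if there is no e.

- An increment of counter i is (a, i, s′, clean), where clean is a new state.
- A decrement of counter i, with a jump to s″ on zero, is (i, a, s′, s″).

Let s₀ be the initial instruction. The transitions of M are as follows.

> in –a/#→ init,  init –a/a→ init,  init –#/#→ s₀;
>
> s –d/d→ s for d ∉ {e, #},  s –e/f→ s⁺,  s –#/#→ s″;
>
> s⁺ –d/d→ s⁺ for d ≠ #,  s⁺ –#/#→ s′;
>
> clean –d/a→ clean for d ≠ #,  clean –#/a→ out.

The halting instruction has no transitions. Perfect runs of M are deterministic.

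For k ≥ 1, the run from (in, a^k) reaches (s₀, a^{k−1}#). It then executes one instruction of A per rotation of the channel. If an increment finds no free space, the run passes through clean and ends in (out, a^k).

(1) If A does not halt, the free space runs out for every k ≥ 1. So a^k ∈ L_in implies a^k ∈ L_out. For k = 0 this holds because ε ∈ L_out.

(2) Suppose that A halts. Choose k ≥ 2 such that the sum of the counters never exceeds k−1.

The *weight* of (q, w) is |w|+1 if q is intermediate, and |w| otherwise. Put m(q) = 0 if q is in, out, the intermediate state after in, or an intermediate state entered by ?#. Put m(q) = 1 for all other states. Call (q, w) *proper* if w has at most m(q) occurrences of #. Perfect steps preserve both weight and properness.

Let L_q consist of the words w such that either

- (q, w) is proper and has weight less than k, or
- (q, w) is reached by a perfect run from (in, v), for some v ∈ Σ₀^k.

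This family is finite and closed under perfect steps. Each L_q contains ε, because k ≥ 2. It is prefix-closed, because removing letters lowers the weight and preserves properness. So it solves Φ(M).

No transition enters in, and hence L_in = Σ₀^{≤k}. A perfect run from (in, v) with v ∈ Σ₀^k gets stuck in state in or init unless v = a^k. In that case it stops at the halting instruction. No such run reaches out, and hence L_out = Σ₀^{<k}. ∎

**Theorem 5.2.** *Satisfiability is Σ⁰₁-complete over Fin and over Str, even when terms and solutions are restricted to 𝒮.*

*Proof.* Candidate solutions can be enumerated and checked, so the problem is in Σ⁰₁. For hardness, take M from Lemma 5.1 and let

> Φ = Φ(M) ∪ {X_out·a ⊆ X_in}.

If A halts, the finite solution of Lemma 5.1(2) satisfies the new condition. By Theorem 4.2(2), Con(Φ) has a finite solution over 𝒮.

Suppose that A does not halt. In any solution of Φ we have ε ∈ L_out, and a^j ∈ L_out implies a^{j+1} ∈ L_in, which implies a^{j+1} ∈ L_out. So Φ has no finite solution. By Theorem 4.2(1), Con(Φ) has no stratified solution. ∎

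**Example 5.3.** Stratification matters in this proof. Assigning Σ\* to every variable solves Φ, so Con(Φ) always has a regular solution. What cannot be decided is whether recursion through messages is needed. ∎

**Theorem 5.4.** *Entailment is Π⁰₁-complete over Fin, Str and Reg, and Π⁰₁-hard over All, even when terms and solutions are restricted to 𝒮.*

*Proof.* Apply Theorem 4.3 to Φ(M), with X = X_in and Y = X_out. If A does not halt, the entailment holds over All, and hence over every smaller class. If A halts, the finite solution of Lemma 5.1(2) has a^k ∈ L_in∖L_out, so there is a finite counterexample over 𝒮. Over Fin, Str and Reg, counterexamples can be enumerated and checked. ∎

### 5.2 Unrestricted recursion

The *lossy reachability problem* takes a channel machine M without τ-transitions, a state q₀ and a configuration (q_f, u). It asks whether some lossy run leads from (q₀, ε) to (q_f, u). We use two published results:

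- Lossy reachability has no algorithm with multiply recursive running time [CS08]; see also [Sch16].
- A language closed under deleting letters is regular. This is a consequence of Higman's lemma [Hig52].

For a channel machine M, let Reach_q(M) be the set of words w such that (q, w) is reached by a lossy run from (s, ε) for *some* state s.

**Lemma 5.5.** *The family Reach(M) is the least solution of Φ(M), and it is regular.*

*Proof.* The family contains every (q, ε), and is closed under perfect steps and deletions. Hence it is a regular solution.

Let L be any solution, and let L°_q consist of the words all of whose subsequences lie in L_q. The family L° contains every (q, ε) and is closed under deletions. It is also closed under perfect steps:

- For !a, each subsequence of wa is v or va, with v a subsequence of w. Both lie in L_q when v ∈ L_p.
- For ?a, if v is a subsequence of w then av is a subsequence of aw.
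- The case of τ is immediate.

Thus Reach_q(M) ⊆ L°_q ⊆ L_q. ∎

The next lemma makes runs from the wrong initial state harmless. It is proved in Appendix A.

**Lemma 5.6.** *From M and q₀ one can compute in polynomial time a channel machine M′, with two new letters α and β, having the following property. For every configuration (q, w) of M, a lossy run of M leads from (q₀, ε) to (q, w) if and only if wαβ ∈ Reach_q(M′).*

**Theorem 5.7.** *Satisfiability over Reg, and over All, has no algorithm with multiply recursive running time, even when terms and solutions are restricted to 𝒮.*

*Proof.* Take an instance of lossy reachability, and write uαβ = d₁…d_m. Let Y₀ be X_{q_f}, and let Y₁, …, Y_{m−1} be fresh. Let Φ be Φ(M′) together with

> d_i⁻¹Y_{i−1} ⊆ Y_i for 1 ≤ i < m,  and  d_m ∉ Y_{m−1}.

These conditions imply uαβ ∉ L_{q_f}. Conversely, if uαβ ∉ L_{q_f}, they are satisfied by assigning {ε} ∪ (d₁…d_i)⁻¹L_{q_f} to Y_i.

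By Lemmas 5.5 and 5.6, Φ has no solution if (q_f, u) is reachable, and has a regular solution otherwise. By Theorem 4.2 the same holds for Con(Φ). The reduction takes polynomial time. ∎

## 6 Type inference

The constraints above arise from programs. We use a monadic, replication-free version of the calculus of Gay and Hole, with the type annotations erased. Let x range over shared channels, and y, z over endpoints.

> P, Q ::= 0 | (P ∥ Q) | (νyz)P | x?(y).P | x!(y).P | y?(z).P | y!(z).P | y ▷ {l: P_l}_{l∈J} | y ◁ l.P

A map θ gives the type of the endpoints carried by each shared channel. An environment Δ assigns types to endpoints, and a comma denotes disjoint union. The typing rules are as follows.

| Conclusion | Premises |
|---|---|
| Δ ⊢ 0 | every type in Δ is end |
| Δ, Δ′ ⊢ P ∥ Q | Δ ⊢ P and Δ′ ⊢ Q |
| Δ ⊢ (νyz)P | Δ, y: S, z: S^⊥ ⊢ P |
| Δ ⊢ x?(y).P | Δ, y: U ⊢ P and θ(x) ≤ U |
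| Δ, y: U ⊢ x!(y).P | Δ ⊢ P and U ≤ θ(x) |
| Δ, y: ?[T].S ⊢ y?(z).P | Δ, y: S, z: U ⊢ P and T ≤ U |
| Δ, y: ![T].S, z: U ⊢ y!(z).P | Δ, y: S ⊢ P and U ≤ T |
| Δ, y: &{l: S_l}_{l∈I} ⊢ y ▷ {l: P_l}_{l∈J} | I ⊆ J, and Δ, y: S_l ⊢ P_l for all l ∈ I |
| Δ, y: ⊕{l: S_l}_{l∈I} ⊢ y ◁ l.P | l ∈ I and Δ, y: S_l ⊢ P |

A process P is *typable over* 𝒯 if ∅ ⊢ P is derivable for some θ, using only types in 𝒯.

**Theorem 6.1.** *Typability is Σ⁰₁-complete over Fin and over Str. Over Reg and over All it has no algorithm with multiply recursive running time.*

*Proof.* We build, in exponential time, a process that is typable over any of the four classes exactly when Con(Φ) is satisfiable over it.

*Normalising the constraints.* Call a term *simple* if it is generated by

> t ::= end | ?[x].t | ![x].t | &{l: t_l} | ⊕{l: t_l}.

Each inequality of Con(Φ) has a variable on one side. The other side is a variable, or a term in which variables occur only as messages. Repeatedly replace each non-variable message t by a fresh variable x, adding x ≤ t and t ≤ x. Every inequality then has the form x ≤ x′, x ≤ t or t ≤ x, with t simple.

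Suppose that t contains a ⊕-node with several labels. By Definition 2.1 and induction on the path to this node, x ≤ t is equivalent to the conjunction of the inequalities obtained by keeping one of these labels at a time. The same holds for t ≤ x and &-nodes. We may therefore assume that every ⊕-node in an upper bound, and every &-node in a lower bound, has a single label.

*Processes for terms.* We use the type variables as shared channels. For a simple term t whose ⊕-nodes have single labels, define

> Run(y, end) = 0,
>
> Run(y, ?[x].t) = y?(z). x!(z). Run(y, t),
>
> Run(y, ![x].t) = x?(z). y!(z). Run(y, t),
>
> Run(y, &{l: t_l}) = y ▷ {l: Run(y, t_l)},
>
> Run(y, ⊕{l: t}) = y ◁ l. Run(y, t),

with z fresh. By induction on t, the judgement y: S ⊢ Run(y, t) is derivable if and only if S ≤ θ(t). For an input, the rules require S = ?[T].S′ with T ≤ U ≤ θ(x) for some U. For an output, they require S = ![T].S′ with θ(x) ≤ U ≤ T. In both cases we may take U = T. The remaining rules match clauses 1, 4 and 5 of Definition 2.1 directly.

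*Processes for inequalities.* We translate

> x ≤ x′ as x?(y). x′!(y). 0,
>
> x ≤ t as x?(y). Run(y, t),
>
> t ≤ x as (νyz) x!(y). Run(z, t^⊥).

Under θ, each of the first two processes is typable exactly when its inequality holds. The third is typable exactly when some S satisfies S ≤ θ(x) and S^⊥ ≤ θ(t^⊥). Variables occur only as messages, so θ(t^⊥) = θ(t)^⊥. By Proposition 2.2 the condition says θ(t) ≤ S ≤ θ(x), and we may take S = θ(x).

The required process is the parallel composition of these translations. Each of the four classes is closed under subtrees and complements, so the derivations stay within the class of θ. Theorems 5.2 and 5.7 give the lower bounds. Over Fin and Str, derivations can be enumerated and checked. ∎

This completes the proof of Theorem 1.2.

## 7 Conclusion

An upper bound on a session type restricts its peers, and since choices are non-empty it can oblige them to continue. We have shown that such obligations can be stored in a type, passed to another type, and extended by one letter. This yields:

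- the undecidability of subtype satisfiability over finite types, for a fixed finite poset of constructors;
- the undecidability of entailment for the same signature, with or without recursion;
- the undecidability of session typability over finite and stratified types, and a lower bound beyond the multiply recursive functions for unrestricted recursion.

### 7.1 Related work

**Models of session subtyping:** The interpretation of higher-order session types by their peers, and the use of a constructed complementary peer to obtain completeness, are due to Bernardi and Hennessy [BH16]. They do not study constraints with unknown types. Our language ⟦S⟧ and the relay that manipulates it are defined through subtyping, which Proposition 2.2 relates to peers. Stratification restrictions appear in earlier semantic accounts, such as [CDGP09]. The processes Run(y, t) are a simple form of the characteristic processes used in preciseness proofs [CDSY17].

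**Satisfiability:** Structural subtyping over finite types is PSPACE-complete [Tiu92, Fre02]. Niehren, Priesnitz and Su [NPS05] treat structural and non-structural orders over posets of constants, where the non-structural order has least and greatest types. The closest result to ours is that of Coquery and Fages [CF03]. Theorem 5.2 is consistent with it, because 𝒮 has extremal constructors with arguments, such as &_{go}. It shows that their restriction on extremal constructors cannot be dropped.

**Entailment:** The problem goes back to Pottier [Pot96] and to Trifonov and Smith [TS96]. Henglein and Rehof [HR98] proved the non-structural case PSPACE-hard, and Niehren and Priesnitz [NP03] related it to a universality problem for languages. Sato [Sat26] gives a decision procedure for one constructor, which Kazana [Kaz26] uses to decide the unrestricted universality problem. These results concern orders with least and greatest types, so Theorem 5.4 does not conflict with them. The full first-order theory of non-structural subtyping was already known to be undecidable [SANPT02]. For 𝒮, our results need only conjunctions of inequalities, or a single implication.

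**Session type inference:** Udomsrirungruang and Yoshida [UY25] infer minimum types for a multiparty calculus without delegation. Ueno and Das [UD26] give a sound inference procedure for higher-order session types with arithmetic refinements, where even type checking is undecidable. Our calculus has no refinements, and its subtyping on regular types is decidable.

**Lossy systems:** Undecidability of boundedness and of related uniform properties of lossy machines is studied by Mayr [May03], whose technique Lemma 5.1 adapts. The complexity bound behind Theorem 5.7 is due to Chambart and Schnoebelen [CS08].

### 7.2 Future work

It remains open whether satisfiability over Reg is decidable, and whether every system with a solution has a regular one. Our tuples use delegation in an essential way, so the results say nothing about first-order session types.

## Appendix A. Proof of Lemma 5.6

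Let Q be the set of states of M. The machine M′ has the states in Q and further fresh states. It has an initial path labelled !α !β that ends in q₀. Each transition t of M, from p to q, is replaced by a gadget. The gadget has a fresh state t with loops t –d/d→ t for all letters d of M, and the following paths:

- if t is labelled ?a, then p –?a→ t, and a path from t to q labelled ?α !α ?β !β;
- if t is labelled !a, then p –τ→ t, and a path from t to q labelled ?α !a !α ?β !β.

Let R_q be the set of words w such that a lossy run of M leads from (q₀, ε) to (q, w). This set is closed under deleting letters.

The initial path reaches (q₀, αβ). A perfect step of M from (p, w) to (q, w′) is simulated by its gadget, from (p, wαβ) to (q, w′αβ). Deletions are simulated by deletions. So w ∈ R_q implies wαβ ∈ Reach_q(M′).

For the converse, consider a lossy run of M′ that starts with an empty channel. We show that whenever it visits (q, v) with q ∈ Q, the word v is a subsequence either of β, or of wαβ for some w ∈ R_q. This suffices, because R_q is closed under deletions.

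*The first visit.* If the run starts in Q, then v = ε. If it starts on the initial path, then q = q₀ and v is a subsequence of αβ. Suppose that it starts inside a gadget. Only the last action of a gadget sends β, so the run cannot execute that gadget's ?β. It must therefore start just before !β, and v is a subsequence of β.

*Later visits.* Deletions preserve the property. Consider a passage through the gadget of t, from (p, v) to (q, v′). The gadget receives each of α and β before sending it, so both occur in v. By the induction hypothesis, v = wαβ with w ∈ R_p.

The original α stays in the channel until the loop is left, so all letters received before then come from w. Once β has been received, nothing of v remains. Hence v′ is a subsequence of the word sent during the passage.

- If t is labelled !a, the word sent is a subsequence of waαβ, and wa ∈ R_q.
- If t is labelled ?a, then w = w₁aw₂, where w₁ was deleted before a was received. The word sent is a subsequence of w₂αβ, and w₂ ∈ R_q. ∎

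## References

- [BH16] G. Bernardi and M. Hennessy. Using higher-order contracts to model session types. *Logical Methods in Computer Science* 12(2:10), 2016.
- [CDGP09] G. Castagna, M. Dezani-Ciancaglini, E. Giachino and L. Padovani. Foundations of session types. *PPDP*, 2009.
- [CDSY17] T.-C. Chen, M. Dezani-Ciancaglini, A. Scalas and N. Yoshida. On the preciseness of subtyping in session types. *Logical Methods in Computer Science* 13(2:12), 2017.
- [CF03] E. Coquery and F. Fages. Subtyping constraints in quasi-lattices. *FSTTCS*, 2003.
- [CS08] P. Chambart and Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.
- [FC01] F. Fages and E. Coquery. Typing constraint logic programs. *Theory and Practice of Logic Programming* 1(6), 2001. arXiv:cs/0405100.
- [Fre02] A. Frey. Satisfying subtype inequalities in polynomial space. *Theoretical Computer Science* 277, 2002.
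- [GH05] S. Gay and M. Hole. Subtyping for session types in the pi calculus. *Acta Informatica* 42(2–3), 2005.
- [Hig52] G. Higman. Ordering by divisibility in abstract algebras. *Proceedings of the London Mathematical Society* (3) 2, 1952.
- [HR98] F. Henglein and J. Rehof. Constraint automata and the complexity of recursive subtype entailment. *ICALP*, 1998.
- [Kaz26] T. Kazana. Universality of unrestricted cap set expressions. arXiv:2612.07102, 2026.
- [May03] R. Mayr. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297, 2003.
- [Min67] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- [NP03] J. Niehren and T. Priesnitz. Non-structural subtype entailment in automata theory. *Information and Computation* 186(2), 2003.
- [NPS05] J. Niehren, T. Priesnitz and Z. Su. Complexity of subtype satisfiability over posets. *ESOP*, 2005.
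- [Pot96] F. Pottier. Simplifying subtyping constraints. *ICFP*, 1996.
- [SANPT02] Z. Su, A. Aiken, J. Niehren, T. Priesnitz and R. Treinen. The first-order theory of subtyping constraints. *POPL*, 2002.
- [Sat26] R. Sato. Decidability of non-structural subtype entailment for a single constructor. Preprint, November 2026. Cited as reported in [Kaz26].
- [Sch16] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8(1), 2016.
- [Smo89] G. Smolka. *Logic Programming over Polymorphically Order-Sorted Types*. PhD thesis, Universität Kaiserslautern, 1989.
- [Tiu92] J. Tiuryn. Subtype inequalities. *LICS*, 1992.
- [TS96] V. Trifonov and S. Smith. Subtyping constrained types. *SAS*, 1996.
- [UD26] T. Ueno and A. Das. Practical refinement session type inference (extended version). arXiv:2602.06715, 2026.
- [UY25] T. Udomsrirungruang and N. Yoshida. Top-down or bottom-up? Complexity analyses of synchronous multiparty session types. *POPL*, 2025. arXiv:2411.07452.
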